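\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\V}{\widehat{\mathcal{V}}}
\newcommand{\eqd}{\stackrel{(\mathrm{d})}{=}}

\title{Ladder blocks and entrance from zero\\ for positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a positive self-similar Markov process whose underlying L\'evy
process is not arithmetic and has an integrable upward ladder height.
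Chaumont, Kyprianou, Pardo and Rivero [\textit{Ann.\ Probab.}\ \textbf{40}
(2012) 245--279] showed that $X$ converges weakly to a strong Markov process
as its starting point tends to $0$, and they computed the entrance law. We
give a short proof of this theorem. The limit is written down directly, as an
average of dilations of a path made of independent ladder blocks. Convergence
then follows from the Choquet--Deny theorem, and the entrance law from a
change of variables. No renewal theorem, Wiener--Hopf factorization, coupling
or tightness argument is needed.
\end{abstract}

\noindent\textit{Key words and phrases.} Choquet--Deny theorem, entrance laws,
ladder times, Lamperti's transformation, self-similar Markov processes.

\section{Introduction}

A positive self-similar Markov process (pssMp) of index $1/\alpha>0$ is a
c\`adl\`ag strong Markov process $(X,\p_x)$, $x>0$, such that for all $c>0$
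the law of $(cX_{c^{-\alpha}t},t\ge0)$ under $\p_x$ is $\p_{cx}$. Lamperti
\cite{La} represented such a process as the time-changed exponential of a
L\'evy process $\xi$. The representation has no meaning at $x=0$, and so one
asks whether $\p_x$ has a limit as $x\to0+$.

Finite-dimensional convergence was proved by Bertoin and Caballero \cite{BC}
for subordinators, and by Bertoin and Yor \cite{BY} when $\xi$ has a finite
positive mean. Caballero and Chaumont \cite{CC} obtained convergence in the
Skorohod topology, allowing $\xi$ to oscillate, under an additional
logarithmic moment condition. Chaumont, Kyprianou, Pardo and Rivero
\cite[Theorem~4]{CKPR} removed that condition and found the entrance law in
general. Their proof goes through an exit system and a ladder process for
$X$, two successive limit theorems for resolvents, and a tightness argument.

Two other approaches have since been developed. Bertoin and Savov \cite{BS}
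construct a spatially stationary version of $\xi$ indexed by $\R$. They rely
on fluctuation identities of Silverstein and Vigon, the convergence of
undershoots and overshoots, Nagasawa's time-reversal theorem, and two
couplings, according to whether or not $\xi$ creeps. Dereich, D\"oring and
Kyprianou \cite{DDK}, who treat real-valued processes, combine the convergence
of overshoots with time-changed Kuznetsov measures.

Our purpose is to prove Theorem~4 of \cite{CKPR} in full without these tools.
Much of the work in \cite{CC,BS,DDK} goes into giving $\xi$ a past that is
stationary under all changes of level. We use a past that is trivial to
construct, namely a string of independent copies of one ladder block, and we
restore the missing invariance \emph{after} Lamperti's transformation, by
averaging over one cycle of dilations. The result is a self-similar law which,
seen on a small scale, is close to a fixed mixture of the laws $\p_{xy}$,
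$y>0$. Since $\p_{xy}$ and $\p_x$ merge as $x\to0+$, this law is the limit of
$\p_x$.

Several of the ingredients have a history. Averaging over a cycle is the
classical inversion formula of Palm theory (see \cite[Chapter~8]{Th}).
Babillot, Bougerol and Elie \cite{BBE} used ladder cycles to construct the
invariant measure of a critical random affine recursion, and (\ref{eta}) below
is a continuous-time analogue of their measure. The construction closest to
ours is that of Bertoin \cite{B19}. When $\xi$ drifts to $+\infty$, he obtains
a self-similar version of $X$ by weighting the ordinary two-sided L\'evy
process, using a time substitution due to Patie \cite{Pa}; the oscillating
case and the convergence of $\p_x$ are not treated there. Finally, our use of
the Choquet--Deny theorem is modelled on Feller's proof of the renewal theorem
\cite[Section~XI.2]{Fe}.

\section{Preliminaries and main results}\label{prelim}

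Fix $\alpha>0$. Let $\D$ be the space of c\`adl\`ag paths
$\omega:[0,\infty)\to[0,\infty)$ with the Skorohod topology, and let $X$ be
the coordinate process. Dilations and shifts act on $\D$ by
\[
S_c\omega(t)=c\,\omega(c^{-\alpha}t),\qquad \theta_b\omega(t)=\omega(b+t),
\qquad c>0,\ b\ge0 .
\]
Note that $S_cS_{c'}=S_{cc'}$. Throughout, $(\xi,\pr)$ is a L\'evy process
issued from $0$, with infinite lifetime, such that
$\limsup_{s\to\infty}\xi_s=\infty$ a.s. We write $(\mathcal G_s)$ for its
completed filtration and $\overline\xi_s=\sup_{0\le u\le s}\xi_u$. We call
$\xi$ \emph{arithmetic} if it lives on $b\mathbb Z$ for some $b>0$. The
functional $A_s=\int_0^se^{\alpha\xi_u}\dd u$ increases to infinity
\cite[Theorem~1]{BYs}, so the relation
\[
Z(A_s)=e^{\xi_s},\qquad s\ge0,
\]
defines a random element $Z$ of $\D$, the Lamperti transform of $\xi$. For
$x>0$, $\p_x$ is the law of $S_xZ$. These are the laws of the pssMp associated
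to $\xi$ \cite{La}. If $T$ is a finite stopping time, then
$A_{T+s}=A_T+e^{\alpha\xi_T}\int_0^se^{\alpha(\xi_{T+u}-\xi_T)}\dd u$, and
hence
\begin{equation}\label{restart}
\theta_{A_T}Z=S_{\exp\xi_T}Z',
\end{equation}
where $Z'$ is the Lamperti transform of $\xi_{T+\cdot}-\xi_T$. It is a copy of
$Z$ independent of $\mathcal G_T$.

Suppose now that $T$ is a stopping time such that
\begin{equation}\label{H}
0<T<\infty\quad\text{and}\quad \xi_T=\overline\xi_T\quad\text{a.s.},
\qquad 0<m:=\er(\xi_T)<\infty. \tag{H}
\end{equation}
Iterating $T$ gives stopping times $0=T_0<T_1=T<T_2<\cdots$, which cut $\xi$
into the i.i.d.\ \emph{blocks}
\[
(\xi_{T_{k-1}+s}-\xi_{T_{k-1}},\ 0\le s\le T_k-T_{k-1}),\qquad k\ge1 .
\]
Extend this sequence to an i.i.d.\ sequence indexed by $k\in\mathbb Z$, and
paste the new blocks, in order, to the left of time $0$. This defines times
$(T_k,k\in\mathbb Z)$ and a c\`adl\`ag process $(\xi_s,s\in\R)$. Its two
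halves are independent, and shifting the index $k$ by one shows that
\begin{equation}\label{shift}
(\xi_{T+s}-\xi_T,\ s\in\R)\eqd(\xi_s,\ s\in\R).
\end{equation}

\begin{proposition}\label{prop}
Under {\rm(\ref{H})}, $\pr(T>t)=O(t^{-1/2})$ as $t\to\infty$. Moreover,
almost surely,
\[
\lim_{s\to-\infty}\xi_s=-\infty\qquad\text{and}\qquad
I:=\int_{-\infty}^0e^{\alpha\xi_s}\,\dd s<\infty .
\]
\end{proposition}

The two-sided process therefore has a Lamperti transform $Z^*\in\D$, given by
\[
Z^*(0)=0,\qquad
Z^*\Bigl(\int_{-\infty}^se^{\alpha\xi_u}\,\dd u\Bigr)=e^{\xi_s},\quad s\in\R,
\]
and $\theta_IZ^*=Z$. For $r\in\R$ and $s\ge0$ put
\[
W_r=S_{e^{-r}}Z^*,\qquad J_s=e^{-\alpha\xi_s}(I+A_s),
\]
and let
\[
r_0=\alpha^{-1}\log I,\qquad r_1=\alpha^{-1}\log(I+A_T).
\]

\begin{theorem}\label{thm:blocks}
Assume that $\xi$ is not arithmetic and that $T$ satisfies {\rm(\ref{H})}.
\begin{enumerate}
\item[\rm(i)] The formula
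\begin{equation}\label{P0}
\e_{0+}(F)=\frac1m\,\er\Bigl(\int_{r_0}^{r_1}F(W_r)\,\dd r\Bigr)
\end{equation}
defines a probability measure $\p_{0+}$ on $\D$, invariant under every $S_c$.
Under $\p_{0+}$, almost surely $X_0=0$ and $X_t>0$ for all $t>0$.
\item[\rm(ii)] As $x\to0+$, $\p_x$ converges weakly on $\D$ to $\p_{0+}$.
\item[\rm(iii)] With $\p_0:=\p_{0+}$, the family $((X,\p_x),x\ge0)$ is strong
Markov.
\item[\rm(iv)] For $t>0$ and measurable $f\ge0$,
\begin{equation}\label{entrance}
\e_{0+}(f(X_t))=\int_0^\infty
f\Bigl(\frac{t^{1/\alpha}}{x^{1/\alpha}}\Bigr)\frac1x\,\eta(\dd x),
\qquad \int_0^\infty\frac1x\,\eta(\dd x)=1,
\end{equation}
where
\begin{equation}\label{eta}
\eta(f)=\frac1{\alpha m}\,\er\Bigl(\int_0^Tf(J_s)\,\dd s\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Neither the statement nor the proof of Theorem~\ref{thm:blocks} involves
excursion theory. We need the latter only to express $\eta$ in the notation of
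\cite{CKPR}, which we now recall (see \cite[Chapters IV and VI]{Be} for
background). As in \cite{CKPR}, suppose that $0$ is regular for $[0,\infty)$;
the easier irregular case is covered in Remark~\ref{irregular}. Let $L$ be a
continuous local time at $0$ of $\overline\xi-\xi$, let $L^{-1}$ be its
right-continuous inverse, and let $\h_l=\xi_{L^{-1}_l}$ be the upward ladder
height. There is a constant $a\ge0$ such that
$\mathbf 1_{\{\xi_s=\overline\xi_s\}}\dd s=a\,\dd L_s$. The excursions
$(\epsilon_l)$ of $\overline\xi-\xi$ away from $0$ form a Poisson point
process. We denote its characteristic measure by $\overline n$ and the
lifetime of an excursion by $\zeta$, and we set
\[
\V(\dd x)=a\delta_0(\dd x)+
\overline n\Bigl(\int_0^\zeta\mathbf 1_{\{\epsilon(s)\in\dd x\}}\,\dd s\Bigr).
\]

By the Doney--Tanaka construction \cite[Section~8.5.1]{Do}, the time-reversed
excursions are the excursions of the Markov process obtained by conditioning
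$\xi$ to stay positive and reflecting it at its future infimum. Following
\cite{CKPR}, $\pr^\dagger_x$ is the law of that process issued from $x$, with
coordinates again denoted by $\xi$, and $\varsigma_0$ is its first entrance
time in $\{0\}$. In other words, $\pr_x^\dagger$, killed at $\varsigma_0$, is
the Markov kernel of the reversed excursions. Reading an excursion backward
from time $s$, and noting that $\varsigma_0=0$ under $\pr_0^\dagger$, we
thus have for measurable $G\ge0$
\begin{equation}\label{dagger}
aG(0,0)+\overline n\Bigl(\int_0^\zeta
G\Bigl(\epsilon(s),\int_0^se^{-\alpha\epsilon(u)}\dd u\Bigr)\dd s\Bigr)
=\int\V(\dd x)\,\er^\dagger_x\Bigl(
G\Bigl(x,\int_0^{\varsigma_0}e^{-\alpha\xi_u}\dd u\Bigr)\Bigr).
\end{equation}
This identity is used only as a change of notation, in the last line of the
proof of the next result, which is Theorem~4 of \cite{CKPR}.

\begin{theorem}\label{thm:main}
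Suppose that $\xi$ is not arithmetic and $\mu_+=\er(\h_1)<\infty$. As
$x\to0+$, the laws $\p_x$ converge weakly in the Skorohod topology to a
probability measure $\p_{0+}$, and $((X,\p_x),x\ge0)$ is strong Markov. The
variables $e^{-\alpha\h_l}A_{L^{-1}_l}$ have a weak limit $\widetilde I$ as
$l\to\infty$, and both identities in {\rm(\ref{entrance})} hold with
\begin{equation}\label{etaCKPR}
\eta(f)=\frac1{\alpha\mu_+}\int_{\R_+^3}\pr(\widetilde I\in\dd t)\,\V(\dd x)\,
\pr_x^\dagger\Bigl(\int_0^{\varsigma_0}e^{-\alpha\xi_u}\dd u\in\dd s\Bigr)
f\bigl(e^{\alpha x}(t+s)\bigr).
\end{equation}
\end{theorem}

The variable $\widetilde I$ is the one in \cite{CKPR}. There the integral
$A_{L^{-1}_l}$ is split along the excursion intervals and written as
$\int_{(0,l]}e^{\alpha\h_{u-}}\dd Y_u$, with
$Y_l=al+\sum_{u\le l}\int_0^\zeta e^{-\alpha\epsilon_u(s)}\dd s$.

\begin{remark}
Proposition~\ref{prop} explains why the additional condition in \cite{CC} is
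redundant. Let $\varsigma$ be the first passage time of $\xi$ above $1$. If
some $T$ satisfies (\ref{H}), then so does $\varsigma$, by Wald's identity
applied at the first $k$ with $\xi_{T_k}>1$. Hence
$A_\varsigma\le e^\alpha\varsigma$ has finite moments of all orders in
$(0,1/2)$, and in particular $\er(\log^+A_\varsigma)<\infty$.
\end{remark}

We prove Proposition~\ref{prop} in Section~\ref{sec:prop} and
Theorem~\ref{thm:blocks} in Section~\ref{sec:blocks}. In
Section~\ref{sec:main} we take $T=L^{-1}_1$ and deduce
Theorem~\ref{thm:main}.

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Fix $t>0$ with $\pr(T>t)>0$, and let $N$ be the first $k\ge1$ such that
$T_k-T_{k-1}>t$. This variable is geometric with mean $1/\pr(T>t)$. Since
$T_N>t$ and every block ends at its maximum, we have $\xi_t^+\le\xi_{T_N}$.
Wald's identity gives
\[
\er(\xi_t^+)\le\frac m{\pr(T>t)} .
\]
In particular $\er(\xi_t)$ is well defined. It is nonnegative, for otherwise
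$\xi$ would drift to $-\infty$ by the law of large numbers. So
$\er|\xi_t|\le2\er(\xi_t^+)$, and
\begin{equation}\label{wald}
\pr(T>t)\,\er|\xi_t|\le2m .
\end{equation}

Next, $\er|\xi_t|$ grows at least like $\sqrt t$. This is clear if $\xi$ is a
pure drift, which is necessarily positive. Otherwise let $\Psi$ be the
characteristic exponent, $\sigma^2$ the Gaussian coefficient and $\Pi$ the
L\'evy measure. By Fatou's lemma there is $\kappa>0$ such that
\[
\operatorname{Re}\Psi(q)=\tfrac12\sigma^2q^2+\int(1-\cos qy)\,\Pi(\dd y)
\ge\kappa q^2\qquad\text{for small }q>0 .
\]
Taking $q=t^{-1/2}$ with $t$ large, we get
$q\,\er|\xi_t|\ge1-|\er(e^{iq\xi_t})|\ge1-e^{-\kappa}$. With (\ref{wald}),
this proves the tail bound.

It follows that $\sum_k\pr(T>k^3)<\infty$. By the Borel--Cantelli lemma and
the law of large numbers, almost surely for all large $k$,
\[
T_{-k}-T_{-k-1}\le k^3\qquad\text{and}\qquad
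\sup_{T_{-k-1}\le s\le T_{-k}}\xi_s=\xi_{T_{-k}}\le-km/2 .
\]
Since $\sum_kk^3e^{-\alpha km/2}<\infty$, the remaining assertions follow.
\qed

\section{Proof of Theorem \ref{thm:blocks}}\label{sec:blocks}

We begin by choosing a convenient metric on $\D$. Let
$\Gamma(t,x)=(e^{-t},e^{-t-x})$, let $|\cdot|$ be the maximum norm on $\R^2$,
and put
\[
d(\omega,\omega')=\inf_\lambda\,\sup_{t\ge0}
\bigl|\Gamma(t,\omega(t))-\Gamma\bigl(\lambda(t),\omega'(\lambda(t))\bigr)\bigr|,
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,\infty)$.
These form a group, so $d$ is symmetric and satisfies the triangle inequality.
As $|\Gamma(t,x)|\le e^{-t}$, we have $d(\omega,\omega_n)\to0$ if and only if
there are $\lambda_n$ such that $\lambda_n(t)\to t$ and
$\omega_n(\lambda_n(t))\to\omega(t)$ locally uniformly in $t$. This is
Skorohod convergence \cite[Section~3.5]{EK}. Weak convergence on $\D$ can
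therefore be tested on bounded $d$-Lipschitz functionals.

\begin{lemma}\label{lem:metric}
For $\omega\in\D$, $c>0$ and $b\ge0$,
\begin{align}
d(\omega,S_c\omega)&\le(1+\alpha)|\log c|,\label{dilate}\\
d(S_c\theta_b\omega,S_c\omega)&\le
c^\alpha b+c\sup_{s,t\le2b}|\omega(s)-\omega(t)|.\label{cut}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{dilate}), take $\lambda(t)=c^\alpha t$. Since $ye^{-y}\le1$, the
derivative of $u\mapsto\Gamma(e^{\alpha u}t,e^ux)$ is bounded by $1+\alpha$
for all $t,x\ge0$. For (\ref{cut}) with $c=1$, take
$\lambda(t)=t+(t\wedge b)$ and use that $\Gamma$ is $1$-Lipschitz in each
variable. The general case follows from $S_c\theta_b=\theta_{c^\alpha b}S_c$.
\end{proof}

By (\ref{cut}), any initial piece of a path becomes negligible as $c\to0$. We
combine this with the Choquet--Deny theorem (\cite{CD}; see also
\cite[Section~XI.9]{Fe}): \emph{if $\rho$ is a probability measure on $\R$
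that is not carried by any $b\mathbb Z$, then every bounded continuous
function $\gamma$ such that $\gamma(v)=\int\gamma(v+y)\rho(\dd y)$ for all
$v\in\R$ is constant.}

\begin{lemma}\label{lem:merge}
Suppose that $\xi$ is not arithmetic. For every bounded $d$-Lipschitz
functional $F$ and every $y\in\R$,
\[
\lim_{x\to0+}\bigl(\e_{xe^y}(F)-\e_x(F)\bigr)=0 .
\]
\end{lemma}

\begin{proof}
The function $g(u)=\e_{e^u}(F)=\er(F(S_{e^u}Z))$ is bounded, and it is
Lipschitz by (\ref{dilate}). For fixed $s\ge0$, (\ref{restart}), (\ref{cut})
and dominated convergence give
\[
\er(g(u+\xi_s))-g(u)=\er\bigl(F(S_{e^u}\theta_{A_s}Z)-F(S_{e^u}Z)\bigr)
\longrightarrow0,\qquad u\to-\infty .
\]
By the Arzel\`a--Ascoli theorem, every sequence $u_n\to-\infty$ has a
subsequence along which $g(u_n+\cdot)$ converges pointwise to a bounded
continuous function $\gamma$. The last display shows that
$\gamma(v)=\er(\gamma(v+\xi_s))$ for all $v\in\R$ and $s\ge0$. Apply the
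Choquet--Deny theorem with $\rho=\int_0^\infty e^{-s}\pr(\xi_s\in\cdot)\,\dd s$,
which is carried by no $b\mathbb Z$ because $\xi$ is right-continuous and not
arithmetic. We find that $\gamma$ is constant, so $g(u_n+y)-g(u_n)\to0$ along
the subsequence. As $(u_n)$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
We prove the four assertions in order.

\smallskip
\textit{Step} 1: \textit{total mass and self-similarity.}
Replacing $(\xi_s,s\in\R)$ by $(\xi_{T+s}-\xi_T,s\in\R)$ changes $I$ into
$e^{-\alpha\xi_T}(I+A_T)=J_T$ and $Z^*$ into $S_{\exp(-\xi_T)}Z^*$. It thus
changes $r_0$ into $r_1-\xi_T$ and $W_{r_0}$ into $W_{r_1}$. By (\ref{shift}),
\begin{equation}\label{cycle}
J_T\eqd I,\qquad r_1-\xi_T\eqd r_0,\qquad W_{r_1}\eqd W_{r_0}.
\end{equation}
Let $\varphi_k(u)=(-k)\vee(u\wedge k)$. The variable
$\varphi_k(r_1-\xi_T)-\varphi_k(r_0)$ has mean zero. As $k\to\infty$, its
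positive and negative parts increase to those of $\Delta=r_1-\xi_T-r_0$. Hence
$\er(\Delta^+)=\er(\Delta^-)$, and this is finite because $\Delta\ge-\xi_T$.
So $\er(r_1-r_0)=m$, and $\p_{0+}$ is a probability measure.

For bounded measurable $F$ and $v\in\R$, additivity of the integral gives
\[
\int_{r_0}^{r_1}F(W_{r+v})\,\dd r-\int_{r_0}^{r_1}F(W_r)\,\dd r
=\int_0^v\bigl(F(S_{e^{-u}}W_{r_1})-F(S_{e^{-u}}W_{r_0})\bigr)\dd u .
\]
The right-hand side has mean zero by (\ref{cycle}). Thus $\p_{0+}$ is
invariant under $S_{e^{-v}}$. The path properties in (i) are inherited from
$Z^*$.

\smallskip
\textit{Step} 2: \textit{weak convergence.}
By (\ref{restart}), $\theta_{I+A_T}Z^*=S_{\exp\xi_T}Z'$, where $Z'$ is a copy
of $Z$ independent of $(r_0,r_1,\xi_T)$. Let $F$ be bounded and $d$-Lipschitz.
As $x\to0+$,
\begin{align*}
m\,\e_{0+}(F)
&=\er\Bigl(\int_{r_0}^{r_1}F(S_{xe^{-r}}Z^*)\,\dd r\Bigr)
&&\text{by Step 1}\\
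&=\er\Bigl(\int_{r_0}^{r_1}F(S_{xe^{-r}}\theta_{I+A_T}Z^*)\,\dd r\Bigr)+o(1)
&&\text{by (\ref{cut})}\\
&=\er\Bigl(\int_{r_0}^{r_1}\e_{x\exp(\xi_T-r)}(F)\,\dd r\Bigr)+o(1)
&&\text{by independence}\\
&=m\,\e_x(F)+o(1)
&&\text{by Lemma \ref{lem:merge}.}
\end{align*}
The second and fourth lines use bounded convergence for the measure
$\mathbf 1_{\{r_0<r<r_1\}}\,\dd r\,\dd\pr$, which has mass $m$ and does not
depend on $x$. This proves (ii).

\smallskip
\textit{Step} 3: \textit{the strong Markov property.}
Only the starting point $0$ needs attention. Let $F$ be bounded and continuous
on $\D$. By (\ref{dilate}) and Step~2, $x\mapsto\e_x(F)$ is continuous on
$[0,\infty)$. The set of $t>0$ with $\p_{0+}(X_t\ne X_{t-})>0$ is countable
and invariant under dilations, hence empty. Let $t>0$, and let $G$ be a
bounded continuous function of $(X_{t_1},\dots,X_{t_k})$, where $t_i\le t$.
For $x>0$,
\begin{equation}\label{markov}
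\e_x(G\cdot F\circ\theta_t)=\e_x\bigl(G\,\e_{X_t}(F)\bigr).
\end{equation}
Both integrands are continuous at every path that does not jump at
$t_1,\dots,t_k,t$, and so $\p_{0+}$-a.e. By Step~2, (\ref{markov}) also holds
for $x=0$. This is the simple Markov property.

That property extends to stopping times with countably many values. Any
stopping time $R$ of the right-continuous canonical filtration is the
decreasing limit of the stopping times $2^{-n}(\lfloor2^nR\rfloor+1)$. We may
pass to the limit on $\{R<\infty\}$, because $t\mapsto\e_{X_t}(F)$ is
right-continuous, and so is $t\mapsto F\circ\theta_t$ by (\ref{cut}) with
$c=1$. This proves (iii).

\smallskip
\textit{Step} 4: \textit{the entrance law.}
In (\ref{P0}), substitute $e^{\alpha r}=I+A_s$, $0\le s\le T$. Then
\[
\alpha\,\dd r=\frac{\dd s}{J_s},\qquad
W_r(1)=e^{-r}Z^*(e^{\alpha r})=e^{\xi_s-r}=J_s^{-1/\alpha},
\]
and therefore
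\[
\e_{0+}(f(X_1))=\frac1{\alpha m}\,
\er\Bigl(\int_0^Tf(J_s^{-1/\alpha})\,\frac{\dd s}{J_s}\Bigr)
=\int_0^\infty f(x^{-1/\alpha})\,\frac1x\,\eta(\dd x).
\]
By Step~1, $X_t$ has the law of $t^{1/\alpha}X_1$ under $\p_{0+}$. This gives
the first identity in (\ref{entrance}), and the choice $f=1$ gives the second.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Take $T=L^{-1}_1$. This stopping time is positive because $L$ is continuous,
and $\xi_T=\overline\xi_T=\h_1$. Since $\limsup_{s\to\infty}\xi_s=\infty$, we
also have $T<\infty$ and $\mu_+>0$. So (\ref{H}) holds with $m=\mu_+$. In view
of Theorem~\ref{thm:blocks}, it remains to identify $\widetilde I$ and to
check that (\ref{eta}) agrees with (\ref{etaCKPR}).

\smallskip
\textit{Step} 1: \textit{$\widetilde I$ has the law of $I$.}
Let $\nu$ be the law of $I$, and for $z\ge0$ let $Q_l(z,\cdot)$ be the law of
$e^{-\alpha\h_l}(z+A_{L^{-1}_l})$. The strong Markov property of $\xi$ shows
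that $(Q_l,l\ge0)$ is a semigroup. Since $e^{-\alpha\h_l}\to0$ a.s., for any
initial laws $\nu',\nu''$ and any bounded Lipschitz function $\varphi$,
\begin{equation}\label{contract}
\nu'Q_l\varphi-\nu''Q_l\varphi\longrightarrow0,\qquad l\to\infty .
\end{equation}
In particular $Q_1$ has at most one invariant law. By (\ref{cycle}), $\nu$ is
invariant for $Q_1$, and then so is $\nu Q_l$. Hence $\nu Q_l=\nu$, that is,
\begin{equation}\label{K}
K_l:=J_{L^{-1}_l}\eqd I\qquad\text{for every }l\ge0 .
\end{equation}
Now (\ref{contract}) with $\nu'=\delta_0$ and $\nu''=\nu$ shows that
$e^{-\alpha\h_l}A_{L^{-1}_l}$ converges in law to $I$.

\smallskip
\textit{Step} 2: \textit{splitting along the excursions.}
Let $f\ge0$ be measurable. The times at which $\xi=\overline\xi$ contribute
$a\int_0^1f(K_l)\,\dd l$ to the integral $\int_0^Tf(J_s)\,\dd s$. During the
excursion $\epsilon_l$ we have $\xi_{L^{-1}_{l-}+s}=\h_{l-}-\epsilon_l(s)$, so
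\[
J_{L^{-1}_{l-}+s}=e^{\alpha\epsilon_l(s)}
\Bigl(K_{l-}+\int_0^se^{-\alpha\epsilon_l(u)}\dd u\Bigr),\qquad 0\le s<\zeta .
\]
Condition on $I$, which is independent of $(\xi_s,s\ge0)$, and apply the
compensation formula \cite[Chapter~IV]{Be} to the excursions with $l\le1$.
The process $(K_{l-})$ is predictable, and it differs from $(K_l)$ for only
countably many $l$. Using (\ref{K}), we obtain for the measure (\ref{eta})
\begin{equation}\label{last}
\alpha\mu_+\eta(f)=\int\nu(\dd t)\Bigl[af(t)+\overline n\Bigl(\int_0^\zeta
f\Bigl(e^{\alpha\epsilon(s)}\Bigl(t+\int_0^se^{-\alpha\epsilon(u)}\dd u\Bigr)
\Bigr)\dd s\Bigr)\Bigr].
\end{equation}
By (\ref{dagger}) with $G(x,s)=f(e^{\alpha x}(t+s))$, this is
(\ref{etaCKPR}). \qed

\begin{remark}\label{irregular}
Suppose that $0$ is irregular for $[0,\infty)$, and take
$T=\inf\{s>0:\xi_s\ge0\}>0$. By the usual convention
\cite[Section~IV.5]{Be}, $(L^{-1},\h)$ is the random walk $(T_k,\xi_{T_k})$
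run by an independent Poisson clock of some rate $c$. Then $a=0$,
$\mu_+=c\,\er(\xi_T)$, and $\overline n$ is $c$ times the law of
$(-\xi_s,0\le s<T)$. The kernel $\pr^\dagger_x$ is again that of the reversed
excursions, with lifetime $\varsigma_0$. If $\mu_+<\infty$, then (\ref{H})
holds and Theorem~\ref{thm:blocks} applies. Iterating (\ref{shift}) gives
$J_{T_k}\eqd I$, so that
$e^{-\alpha\xi_{T_k}}A_{T_k}=J_{T_k}-e^{-\alpha\xi_{T_k}}I$ converges in law
to $I$. Finally, (\ref{last}) is just (\ref{eta}) multiplied by
$\alpha\mu_+$. Theorem~\ref{thm:main} therefore holds in this case as well.
\end{remark}

\end{document}
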